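\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\UU}{{\mathsf U}}
\newcommand{\VV}{{\mathsf V}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[2-D Incompressible Elastodynamics]{Sharp Time Scales for 2-D Incompressible Elastodynamics with Nonlocalized Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small solutions of 2-D incompressible elastodynamics for a general strain energy which first differs from the Hookean one at order $m+2\ge3$. For data of size $\eps$ in $H^k$, $k\ge3$, with no weights, the solution exists and its $H^k$ energy at most doubles on a time interval of order $\eps^{-4/3}$, $\eps^{-4}$, $\eps^{-12}$ when $m=1,2,3$. It is global and scatters when $m\ge4$. Each of these time scales is optimal for the energy bound. If the data have more than half an angular derivative in $L^2$ and $k$ is large, the interval becomes $[0,\exp(c/\eps^2)]$ for every isotropic material, and one half cannot be lowered. The proof combines quasilinear energy estimates with bilinear $L^2$ estimates for the pressure.
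\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stability of the rest state of an incompressible elastic material filling the plane. Lei, Sideris, and Zhou \cite{LSZ} proved that for every isotropic material, data of size $\eps$ produce a solution whose energy at most doubles on an interval of length $\exp(C/\eps)$. Their data have five derivatives in $L^2$ with respect to translations, rotation, and scaling, and so are localized in space. We remove the localization and weaken the isotropy. For data which are merely small in $H^3$, we find the exact order of the time for which such an energy bound holds, for every material that is isotropic to linear order. We then show how this time grows with angular regularity. For the data of \cite{LSZ} we obtain $\exp(c/\eps^2)$, using only one rotation derivative.

We first recall some earlier work. Small localized solutions of quadratic wave equations in 3-D exist almost globally \cite{JK}, and globally under the null condition \cite{Ch,Kl}. The 2-D theory of null forms is due to Alinhac \cite{Al}. For incompressible isotropic elastodynamics in 3-D, global existence was proved by Sideris and Thomases \cite{ST}.

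In 2-D, the result of \cite{LSZ} was improved to global existence for the Hookean material by Lei \cite{Lei}, who found a strong null structure in Lagrangian coordinates, and by Wang \cite{Wang}. Cai \cite{Cai} bounded the highest energy uniformly. General isotropic laws are discussed in \cite{Lei,Wang} as cubic corrections, but all of these papers require localized data. The closest result without weights is due to Zhang and Zhou \cite{ZZ}, who proved global well-posedness for the Hookean material with small data in the critical Besov space. Their contraction argument relies on the Hookean system being semilinear in Lagrangian coordinates. For a general law the system is quasilinear, and that iteration loses a derivative. We shall see that global stability without weights survives precisely when the strain energy is Hookean through fifth order.

Our proof uses the Lagrangian null structure of \cite{Lei} and, like \cite{ZZ}, the $U^2$ spaces of \cite{KT,HHK} with the bilinear estimates of Candy and Herr \cite{Candy,CH}. The plan of pairing top order energy estimates with space-time estimates at lower regularity is familiar from work on quasilinear flows with nonlocalized data, such as \cite{IT}. The difficulty here is that the pressure produces cubic terms which are beyond the reach of Strichartz estimates, so that bilinear estimates are needed within the top order energy estimate.

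Two observations resolve this. First, the quasilinear terms cost only half a derivative in $U^2$ (Section \ref{spaces}). Second, the null form attached to the constraint vanishes to second order on shear waves (Section \ref{null}). It places the quadratic part of the pressure in $L^2_t$, with half a derivative to spare (Section \ref{pressure}). These gains are just enough to close the energy estimate (Section \ref{energy}). Angular regularity is propagated by comparing the solution with its rotations (Section \ref{difference}). It is converted into decay (Section \ref{existence}) by the Strichartz estimates of \cite{SSW,FW}. Optimality is shown with a wide shear pulse, a nonlinear form of Knapp's example, which steepens before it disperses (Section \ref{optimal}).

\section{Preliminaries and Main Results}
\label{results}

Write the deformation as $x(t,y)=y+Y(t,y)$, $y\in\rr^2$, and set
\[
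F=\nabla x,\quad G=\nabla Y,\quad \partial=(\partial_t,\nabla),\quad U=\partial Y=(Y_t,G).
\]
Let $\Box=\partial_t^2-\Delta$ and $|D|=(-\Delta)^{1/2}$. The Leray projection is $\PP$, and $\QQ=I-\PP$. We use $\|U\|_{H^k}^2=\sum_{j\le k}\|\nabla^jU\|_{L^2}^2$.

The strain energy $W$ is smooth on $SL(2,\rr)$ near $I$ and frame indifferent, that is, $W(QF)=W(F)$ for rotations $Q$. We assume that it is isotropic to linear order, with shear modulus one. This means that
\[
R(G)=W\big(F/\sqrt{\det F}\big)-W(I)-\tfrac12\big(|F|^2/\det F-2\big),\qquad F=I+G,
\]
is $O(|G|^3)$. The \emph{order} of the material is the number $m\in\{1,2,\dots,\infty\}$ such that $R$ vanishes to order exactly $m+2$ at $G=0$.

An isotropic energy has the form $W=w(\frac12|F|^2)$, and we normalize $w'(1)=1$. Since
\[
|F|^2-2\det F=(G_{11}-G_{22})^2+(G_{12}+G_{21})^2,
\]
it has order $m=2$ if $w''(1)\ne0$, and $m\ge4$ otherwise. The Hookean material has $m=\infty$.

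With $\sigma=\partial R/\partial G$, the equations of motion are
\begin{equation}\label{eq}
\Box Y=\dv\sigma(G)-(\cof F)\nabla p,\qquad \det F=1,
\end{equation}
where $\nabla p\in L^2$. For vector fields $f,g$, define the symmetric bilinear form
\begin{equation}\label{B}
B(f,g)=\cof\nabla f:\nabla g=\dv f\dv g-\partial_if_j\partial_jg_i
=\dv\big((\cof\nabla f)^\top g\big).
\end{equation}
Then $\int(\cof\nabla f)\nabla p\cdot g=-\int p\,B(f,g)$, and the constraint gives
\begin{equation}\label{constr}
\dv Y=-\tfrac12B(Y,Y),\qquad B(x,Y_t)=\dv Y_t+B(Y,Y_t)=0.
\end{equation}
Data $U_0=U(0)$ satisfying \eqref{constr} are called \emph{admissible}.

\begin{lem}\label{data}
Let $k\ge3$. If $w_0,w_1$ are divergence-free and $(w_1,\nabla w_0)$ is small in $H^k$, there are unique small admissible data with $\PP Y=w_0$ and $\PP Y_t=w_1$. The map $(w_1,\nabla w_0)\mapsto U_0$ is Lipschitz in $L^2$ and in $H^k$, preserves $H^\infty$, and commutes with translations and rotations.
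\end{lem}

\begin{proof}
The constraints read $G=\nabla w_0-\nabla^2\Delta^{-1}\det G$ and $Y_t=w_1-\QQ((\cof G)^\top Y_t)$. Apply the contraction principle and the tame product estimate in $H^l$, $l\ge0$.
\end{proof}

We take the local theory as known; see \cite{ES,ST}. In spatial coordinates the system is symmetric hyperbolic up to the Leray projection, with symmetrizer $\operatorname{diag}(I,I+D^2R)$. Small admissible data in $H^k$, $k\ge3$, therefore have a unique solution $U\in C_tH^k$. It continues, and keeps any additional regularity, as long as its $H^k$ norm stays small.

The main result is the following.

\begin{thm}\label{main}
Let $k\ge3$ be an integer. There are constants $\eps_0,c>0$, depending on $k$ and $W$, with the following property. For admissible data with
\begin{equation}\label{small}
\|U_0\|_{H^k}\le\eps\le\eps_0,
\end{equation}
the system \eqref{eq} has a unique solution with $U\in C([0,T);H^k)$ and
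\begin{equation}\label{bound}
\|U(t)\|_{H^k}^2\le2\|U_0\|_{H^k}^2,\qquad0\le t<T,
\end{equation}
where
\[
T=c\,\eps^{-4m/(4-m)}\quad\text{if }m\le3,\qquad T=\infty\quad\text{if }m\ge4.
\]
When $T=\infty$, there is a divergence-free solution of $\Box Y^+=0$ such that $\|U(t)-\partial Y^+(t)\|_{H^s}\to0$ as $t\to\infty$, for $0\le s<k$.
\end{thm}

Let $Q_\theta$ be the rotation through the angle $\theta$. Set $Y^\theta(t,y)=Q_\theta^\top Y(t,Q_\theta y)$ and $U^\theta=\partial Y^\theta$. We measure angular regularity by the condition
\begin{equation}\label{ang}
\|U_0^\theta-U_0\|_{L^2}\le\eps|\theta|^a\qquad\text{for all }\theta.
\end{equation}

\begin{thm}\label{angular}
Suppose in addition that \eqref{ang} holds with $0<a\le1$. Let $0<b\le\frac12$ satisfy $b<a(1-\frac9{4k})$. Then the conclusions of Theorem \ref{main} hold, with constants depending also on $a,b$, for
\[
T=\begin{cases}
c\,\eps^{-4m/(4-m(1+2b))}&\text{if }b<\frac12\text{ and }m(1+2b)<4,\\
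\exp(c/\eps^2)&\text{if }m=2,\ b=\frac12,\\
\infty&\text{if }m=3,\ b\ge\frac16.
\end{cases}
\]
\end{thm}

\begin{thm}\label{sharp}
Let $k\ge3$, $0\le a\le1$, $m(1+2a)<4$, and $M\ge1$. There is a constant $C$ such that for every small $\eps$ there are nonzero admissible data in $H^\infty$, satisfying \eqref{small} and \eqref{ang}, whose solution obeys
\[
\|U(t_1)\|_{H^1}\ge M\|U_0\|_{H^k}\quad\text{at some time}\quad t_1\le C\eps^{-4m/(4-m(1+2a))}.
\]
\end{thm}

Taking $a=0$, we see that the times in Theorem \ref{main} are optimal up to the constant $c$. In particular, a bound $\|U(t)\|_{H^k}\le C\|U_0\|_{H^k}$ holds for all time and all small data if and only if $m\ge4$. For isotropic materials the condition is $w''(1)=0$. Theorems \ref{angular} and \ref{sharp} also show that, for large $k$, the threshold for almost global stability is $a=\frac12$ when $m=2$. The threshold for global stability is $a=\frac16$ when $m=3$.

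\begin{rem}
Composition with $x(0,\cdot)$ preserves $H^k$ norms up to constants, so \eqref{small} may be imposed in spatial coordinates. The data of \cite{LSZ} satisfy $\|U_0\|_{H^5}+\||y|\nabla U_0\|_{L^2}\lesssim\eps$, once we normalize $x(0,0)=0$. They satisfy \eqref{ang} with $a=1$, up to a constant. Since $\frac12<1-\frac9{20}$, Theorems \ref{main} and \ref{angular} give $T\ge\exp(c/\eps^2)$ for every isotropic material.
\end{rem}

\begin{rem}
Theorem \ref{sharp} concerns the bound \eqref{bound}. We do not prove that a singularity forms. For $0<a<\frac12$ the exponents in Theorems \ref{angular} and \ref{sharp} agree only in the limit $k\to\infty$. We do not decide the threshold cases, and we give no upper bound matching $\exp(c/\eps^2)$.
\end{rem}

If $m>4$, we replace $m$ by $4$ from now on. Thus $|D^j\sigma(G)|\lesssim|G|^{m+1-j}$ for $j\le m+1$.

\section{Function Spaces and $L^\infty$ Decay Estimates}
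\label{spaces}

Space-time norms are taken on a finite interval $[0,T]$, and the constants do not depend on $T$. Write $f_\lambda=P_\lambda f$, $\lambda\in2^{\mathbb Z}$, for the Littlewood--Paley pieces of $f$. To keep track of low frequencies we use the norms
\[
\|f\|_{\HH^{r,s}}=\||\xi|^r\la\xi\ra^{s-r}\hat f\|_{L^2}.
\]
Thus $\HH^{0,s}=H^s$, and the dual of $\HH^{r,s}$ is $\HH^{-r,-s}$. For $l\ge2$ and $|s|\le l$,
\begin{equation}\label{prod}
\|fg\|_{H^s}\lesssim\|fg\|_{\HH^{-3/4,s}}\lesssim\|f\|_{H^l}\|g\|_{H^s}.
\end{equation}
This is the usual product estimate, together with the bound $|\widehat{fg}(\xi)|\lesssim\|f\|_{H^l}\|g\|_{H^s}$ for $|\xi|\le1$.

Let $U^\rho$ be the atomic space generated by the $L^2$-valued step functions $\sum_j1_{I_j}f_j$ with $\sum_j\|f_j\|_{L^2}^\rho\le1$. Let $V^2$ be the space of right continuous $L^2$-valued functions of bounded $2$-variation. Set $U^\rho_\pm=e^{\pm it|D|}U^\rho$ and $V^2_\pm=e^{\pm it|D|}V^2$, and let $\DD f=\int_0^te^{i(t-t')|D|}f(t')dt'$. We use the following standard facts \cite{KT,HHK}.
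\begin{enumerate}
\item[(i)] $W^{1,1}_tL^2\subset U^2\subset V^2\subset U^\rho\subset L^\infty L^2$ for $\rho>2$. For disjoint intervals, $\|\sum1_{I_j}f_j\|_{U^2}^2\lesssim\sum\|f_j\|_{U^2}^2$.
\item[(ii)] For $f\in L^1L^2$, $\|\DD f\|_{U^2_+}\lesssim\sup\{|\iint f\cdot\bar\varphi|:\|\varphi\|_{V^2_+}\le1\}$.
\item[(iii)] Linear $L^q_t$ estimates with $q\ge2$, and bilinear $L^2L^2$ estimates, extend from free waves to $U^2_\pm$.
\item[(iv)] A linear operator with bound $C_1$ on $U^2$ and $C_2\ge C_1$ on $U^\rho$, $\rho>2$, has bound $\lesssim C_1(1+\log(C_2/C_1))$ on $V^2$.
\end{enumerate}
Define
\[
\|f\|_{\UU^{r,s}_\pm}^2=\sum_\lambda\lambda^{2r}\la\lambda\ra^{2(s-r)}\|f_\lambda\|_{U^2_\pm}^2,
\]
and define $\VV^{r,s}_\pm$ in the same way from $V^2_\pm$. Let $S^{r,s}$ be the space of vector fields $f=f_++f_-+f_0$, with the infimum norm, where $f_\pm\in\UU_\pm^{r,s}$ are divergence-free and $f_0\in(L^2\cap L^\infty)_t\HH^{r,s}$.

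For a real vector field $Z$, set $u[Z]=\PP Z_t+i|D|\PP Z$. Then
\[
(\partial_t-i|D|)u[Z]=\PP\Box Z.
\]
Our solution norm is
\[
N_l[Z]=\|\partial Z\|_{L^\infty H^l}+\|u[Z]\|_{\UU_+^{0,l-1/2}}+\|\partial\QQ Z\|_{L^2H^{l-1/2}}.
\]
Taking real and imaginary parts of $u[Z]$ gives
\begin{equation}\label{SN}
\|Z\|_{S^{1,l+1/2}}+\|\partial Z\|_{S^{0,l-1/2}}\lesssim N_l[Z].
\end{equation}

The next lemma shows that a forcing term which loses one derivative costs only half a derivative in $U^2$.

\begin{lem}\label{half}
If $u\in C_tH^l$ and $(\partial_t-i|D|)u=f_1+f_2$, then
\[
\|u\|_{\UU_+^{0,l-1/2}}\lesssim\|u\|_{L^\infty H^l}+\|\DD f_1\|_{\UU_+^{0,l-1/2}}+\|f_2\|_{L^1H^{l-1}}.
\]
\end{lem}

\begin{proof}
Let $w=w_1+w_2$ be a continuous $L^2$-valued function, with $w_1\in U^2$ and $w_2'=f\in L^1L^2$. We claim that
\begin{equation}\label{half1}
\|w\|_{U^2}^2\lesssim\|w_1\|_{U^2}^2+\|w(T)\|_{L^2}^2+\int_0^T\|w\|_{L^2}\|f\|_{L^2}\,dt.
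\end{equation}
Put $n(t)=\|w(t)\|_{L^2}+\gamma$ with $\gamma>0$. Starting at $t=0$, choose consecutive intervals $I_j$ such that $\int_{I_j}\|f\|_{L^2}=\min_{I_j}n$. For the last interval we require only the inequality $\le$. There are finitely many intervals. Let $t_j\in\bar I_j$ be a point where the minimum is attained. On $I_j$,
\[
w=[w(t_j)+w_2-w_2(t_j)]+w_1-w_1(t_j).
\]
By (i), the bracket has norm $\lesssim n(t_j)$ in $U^2(I_j)$. The map $w_1\mapsto\sum1_{I_j}w_1(t_j)$ sends atoms to atoms. Hence $\|w\|_{U^2}^2\lesssim\|w_1\|_{U^2}^2+\sum n(t_j)^2$. Since $\sum n(t_j)^2\le n(T)^2+\int n\|f\|_{L^2}$, letting $\gamma\to0$ proves \eqref{half1}.

Apply \eqref{half1} to $w=e^{-it|D|}u_\lambda$ and $w_1=e^{-it|D|}P_\lambda\DD f_1$. Multiply by $\la\lambda\ra^{2l-1}$ and sum. The integrals contribute at most $C\|u\|_{L^\infty H^l}\|f_2\|_{L^1H^{l-1}}$.
\end{proof}

Fix a Schwartz function $\chi$ on $\rr$ whose Fourier transform has compact support and equals one near the origin. For dyadic $\ell\ge1$, set $\Pi_{\le\ell}f=\int\ell\chi(\ell\theta)f^\theta d\theta$. The components of $\Pi_{\le\ell}f$ have angular frequencies $\lesssim\ell$.

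\begin{lem}\label{strich}
For $k\ge3$ we have $\|\partial Z\|_{L^4W^{1,\infty}}\lesssim N_k[Z]$. Moreover, let $0<b\le\frac12$, $\frac1q=\frac14+\frac b2$, and $b'>b$. Then
\begin{equation}\label{angstr}
\|\Pi_{\le\ell}u_\lambda\|_{L^qL^\infty}\lesssim\omega_q(T)\,\ell^{b'}\lambda^{1/2}\la\lambda\ra^{1/4}\|u_\lambda\|_{U^2_+},
\end{equation}
where $\omega_2(T)=(\log(2+T))^{1/2}$ and $\omega_q(T)=1$ for $q>2$.
\end{lem}

\begin{proof}
The classical Strichartz estimate \cite{KeelTao} and (iii) give $\|u_\lambda\|_{L^4L^\infty}\lesssim\lambda^{3/4}\|u_\lambda\|_{U^2_+}$. Summing in $\lambda$ controls $\partial\PP Z$, since $k-\frac12>\frac74$. Sobolev imbedding gives
\begin{equation}\label{QZ}
\|\partial\QQ Z\|_{L^qW^{1,\infty}}\lesssim N_k[Z],\qquad2\le q\le\infty.
\end{equation}

By \cite[Theorem 1.2]{FW} (see also \cite{SSW}) and scaling,
\[
\|e^{it|D|}f_\lambda\|_{L^q_tL^\infty_{|y|}L^2_\theta}\lesssim\omega_q(\lambda T)\lambda^{1-1/q}\|f_\lambda\|_{L^2},\qquad2\le q<\infty.
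\]
For $\Pi_{\le\ell}f_\lambda$, Bernstein's inequality on the circle replaces $L^2_\theta$ by $L^\infty_\theta$ at the cost of $\ell^{1/2}$. This proves \eqref{angstr} for $q=2$, by (iii). For $q>2$, use the same bound at an exponent slightly larger than $2$, and interpolate with the $L^4L^\infty$ estimate.
\end{proof}

\section{Estimate for the Null Form}
\label{null}

We shall use the following bilinear estimate of Candy \cite{Candy}; see also \cite[Theorem 3.7]{CH}. Let $2\le\rho_1\le\rho_2<3$. Let $f$ and $g$ be scalar waves, of either sign, with frequencies $\mu\le\lambda$. Suppose that their directions of propagation lie in arcs of length $\lesssim\vartheta$ at distance $\sim\vartheta$ from each other. Then
\begin{equation}\label{candy}
\|fg\|_{L^2L^2}\lesssim\vartheta^{-1/2}\mu^{1/2}(\lambda/\mu)^{3(1/2-1/\rho_1)}\|f\|_{U^{\rho_1}_\pm}\|g\|_{U^{\rho_2}_\pm}.
\end{equation}

\begin{lem}\label{bil}
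Let $r_1,r_2\in\{0,1\}$ and $r=\frac14(3r_1+3r_2-7)$. Assume that
\[
s_1+s_2\ge1,\qquad s\le\min(s_1,s_2)-1,\qquad s<s_1+s_2-3.
\]
Then
\[
\|B(f,g)\|_{L^2\HH^{r,s}}\lesssim\|f\|_{S^{r_1,s_1}}\|g\|_{S^{r_2,s_2}}.
\]
If $s<s_1-1$ and $g$ is divergence-free, the norm of $g$ may be replaced by $\|g\|_{\VV_\pm^{r_2,s_2}}$.
\end{lem}

\begin{proof}
We first estimate the interaction of two frequencies $\mu\le\lambda$, with output frequency $\nu\lesssim\lambda$. All constants below are relative to the product of the norms of the two gradients.

\emph{Two waves.} For divergence-free fields, \eqref{B} shows that the symbol of $B$ on the scalar amplitudes is $\pm|\xi||\eta|\sin^2\angle(\xi,\eta)$. Make a Whitney decomposition in the angle $\vartheta$ between the directions of propagation. At each scale there are $O(\vartheta^{-1})$ pairs of arcs. On each pair, the addition formula writes $\sin^2\angle(\xi,\eta)$ as $\vartheta^2$ times a finite sum of products of bounded multipliers. Since $\sum_\vartheta\vartheta^{2-1-1/2}<\infty$, \eqref{candy} gives the $L^2L^2$ bound
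\begin{equation}\label{lh}
\mu^{1/2}(\lambda/\mu)^\gamma.
\end{equation}
Here $\gamma=0$ if the low frequency factor is in $U^2_\pm$ and the other is in $V^2_\pm$. If both are in $V^2_\pm$, any $\gamma>0$ is allowed.

Suppose next that $\nu\ll\mu\sim\lambda$, and consider free waves. By orthogonality we may confine $|\xi|$ and $|\eta|$ to intervals of length $\nu$. By Plancherel and Cauchy--Schwarz, the square of the bound is at most a constant times
\[
\sup_{\tau,\,|\zeta|\sim\nu}\int\delta(\tau-|\xi|\mp|\zeta-\xi|)\sin^4\angle(\xi,\zeta-\xi)\,d\xi.
\]
Let $\phi$ be the angle between $\xi$ and $\zeta$. Then $|\sin\angle(\xi,\zeta-\xi)|\lesssim(\nu/\lambda)|\sin\phi|$. For the upper sign, the radial derivative of the argument of $\delta$ has size one. For the lower sign, its derivative in $\phi$ has size $\nu|\sin\phi|$. In both cases the integral is $\lesssim(\nu/\lambda)^4\lambda$.

So the bound on $U^2_\pm\times U^2_\pm$ is $(\nu/\lambda)^2\lambda^{1/2}$. The bound on $U^2_\pm\times U^\rho_\pm$ is $\lambda^{1/2}$ for $2<\rho<3$. By (iv), the bound on $U^2_\pm\times V^2_\pm$ is
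\begin{equation}\label{hh}
(\nu/\lambda)^{15/8}\lambda^{1/2}.
\end{equation}

\emph{Fixed time.} For arbitrary fields in $L^2$, Bernstein's inequality gives the bound $\mu$. If $\nu\ll\lambda$, the divergence form in \eqref{B} gives the bound $\nu^2/\lambda$. We use these estimates when one factor is of the type $f_0$. In that case we sum over frequencies at fixed time, and then place that factor in $L^2_t$ and the other in $L^\infty_t$.

\emph{Summation.} It remains to sum the bounds
\[
\begin{cases}
(\mu\la\mu\ra)^{1/2}(\lambda/\mu)^\gamma&\text{if }\nu\sim\lambda,\\
(\nu/\lambda)^{15/8}\lambda^{1/2}&\text{if }\nu\ll\mu\sim\lambda\le1,\\
(\nu^{15/8}+\nu^2)/\lambda&\text{if }\nu\ll\mu\sim\lambda,\ \lambda\ge1.
\end{cases}
\]
Note that $r+\frac{15}8\ge\frac18$ and $r+\frac52-r_1-r_2\ge\frac14$. After inserting the weights, the terms with $\lambda\le1$ are therefore bounded by $\mu^{1/2-\gamma}\lambda^{\gamma-1/4}$ in the first case, and by $(\nu/\lambda)^{1/8}\lambda^{1/4}$ in the second. Both are summable.

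Let $\lambda\ge1$. In the first case, if $f$ carries the low frequency, then $\gamma=0$. The weighted factor is $\lambda^{s+1-s_2}\mu^{2-s_1}$ for $\mu\ge1$, and at most $\lambda^{s+1-s_2}\mu^{1/2}$ for $\mu\le1$. Its sum over $\mu$ is bounded uniformly in $\lambda$, by the hypotheses on $s$. The outputs are then square summable. If $g$ carries the low frequency, the same argument applies. A small $\gamma>0$ is needed only when $g\in\VV_\pm^{r_2,s_2}$, and it is absorbed by the strict inequalities.

In the third case the weighted factor is $\nu^{s+2}\lambda^{1-s_1-s_2}$ for $\nu\ge1$, and at most $\nu^{1/8}\lambda^{1-s_1-s_2}$ for $\nu\le1$. Since $s_1+s_2\ge1$, we can sum in $\lambda$ by Cauchy--Schwarz. What remains is $\nu^{s+3-s_1-s_2}$ or $\nu^{1/8}$, and these are summable.
\end{proof}

\section{Bounds for the Pressure}
\label{pressure}

In Sections \ref{pressure}--\ref{difference}, $k\ge3$ and $Y$ is a solution on $[0,T]$ with $U\in C_tH^\infty$. Set
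\[
N=N_k[Y],\qquad K=\int_0^T\|U\|_{W^{1,\infty}}^m\,dt,\qquad\eta=K+N.
\]

Apply $\Box$ to the identity $B(x,x)=2$ and use \eqref{eq}. We find that $p=p_1+p_2$, where
\begin{align}
Lp_1&=B(Y_t,Y_t)-\sum_jB(\partial_jY,\partial_jY),\label{p1}\\
Lp_2&=\dv(F^{-1}\dv\sigma(G)).\label{p2}
\end{align}
Here $L=\Delta+\dv(A\nabla\,\cdot\,)$, and $A=F^{-1}F^{-\top}-I$ is a polynomial in $G$. When $N$ is small, \eqref{prod} and a Neumann series give
\begin{equation}\label{ell}
\|\nabla\pi\|_{\HH^{r,s}}\lesssim\|L\pi\|_{\HH^{r-1,s-1}},\qquad r\in\{0,-\tfrac34\},\quad|s|\le k.
\end{equation}

\begin{lem}\label{press}
If $\eta$ is small, then
\begin{gather}
\|\sigma(G)\|_{(L^1\cap L^\infty)H^k}+\|\nabla p_2\|_{(L^1\cap L^\infty)H^{k-1}}\lesssim\eta N,\label{P2}\\
\|p_1\|_{L^2\HH^{1/4,k+1/2}}+\|p_1\|_{L^\infty\HH^{1/4,k}}+\|\partial_tp_1\|_{L^2\HH^{1/4,5/2}}\lesssim N^2.\label{P1}
\end{gather}
In particular, $\|p_1\|_{L^\infty L^\infty}\lesssim N^2$.
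\end{lem}

\begin{proof}
The bound \eqref{P2} follows from \eqref{ell} and the Moser inequality $\|\sigma(G)\|_{H^k}\lesssim\|G\|_{L^\infty}^m\|G\|_{H^k}$.

By \eqref{SN} and Lemma \ref{bil} with $s_1=s_2=k-\frac12$, the right side of \eqref{p1} is $O(N^2)$ in $L^2\HH^{-7/4,k-3/2}$. By \eqref{B} and \eqref{prod}, it is also $O(N^2)$ in $L^\infty\HH^{-7/4,k-2}$. Now \eqref{ell} gives the first two bounds in \eqref{P1}.

It follows that $\Box Y$ is $O(N)$ in $(L^2\cap L^\infty)H^{k-1}$. Hence $\partial Y_t$ is $O(N)$ in $S^{0,k-3/2}$. Differentiating \eqref{p1}, we get
\[
L\partial_tp_1=2B(Y_t,Y_{tt})-2\sum_jB(\partial_jY,\partial_jY_t)-\dv(A_t\nabla p_1).
\]
The right side is $O(N^2)$ in $L^2\HH^{-7/4,1/2}$. For the null forms this is Lemma \ref{bil} with $s_1=k-\frac12$ and $s_2=k-\frac32$. For the last term it is \eqref{prod} with $l=2$. Another application of \eqref{ell} completes the proof.
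\end{proof}

\section{Energy Estimate}
\label{energy}

\begin{thm}\label{apriori}
There is $\delta_0>0$ such that if $\|U_0\|_{H^k}+K\le\delta_0$, then $N\lesssim\|U_0\|_{H^k}$ and \eqref{bound} holds on $[0,T]$. Moreover,
\begin{equation}\label{cubic}
\|\DD\PP((\cof G)\nabla p_1)\|_{\UU_+^{0,k-1/2}}\lesssim N^3.
\end{equation}
\end{thm}

\begin{proof}
The quantity $N$ is continuous in $T$, by (i), and is comparable to $\|U_0\|_{H^k}$ at $T=0$. By a continuity argument, we may assume that $\eta$ is small. Put $E=\|U\|_{L^\infty H^k}$.

\emph{The space-time norms.} From \eqref{constr} and Lemma \ref{bil},
\[
\|\partial\QQ Y\|_{L^2H^{k-1/2}}\lesssim\|B(Y,Y)\|_{L^2H^{k-1/2}}+\|B(Y,Y_t)\|_{L^2\HH^{-1,k-3/2}}\lesssim N^2.
\]
Since $\PP\nabla p=0$, we have $\PP\Box Y=f_1+f_2$, where
\[
f_1=-\PP((\cof G)\nabla p_1),\qquad f_2=\PP(\dv\sigma(G)-(\cof G)\nabla p_2).
\]
By \eqref{P2}, $\|f_2\|_{L^1H^{k-1}}\lesssim\eta N$. If $\varphi$ is divergence-free and has norm one in $\VV_\pm^{0,1/2-k}$, then
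\[
\Big|\iint f_1\cdot\varphi\Big|=\Big|\iint p_1B(Y,\varphi)\Big|
\le\|p_1\|_{L^2\HH^{1,k+1/2}}\|B(Y,\varphi)\|_{L^2\HH^{-1,-k-1/2}}\lesssim N^3.
\]
Here we used Lemma \ref{bil} with $s_1=k+\frac12$ and $s_2=\frac12-k$. By (ii), this proves \eqref{cubic}. Lemma \ref{half} now gives $N\lesssim E+\eta N$, and so $N\lesssim E$.

\emph{The energy.} The integral $\int(\frac12|U|^2+R(G))\,dy$ is conserved. Let $1\le|\alpha|\le k$, $Z=\partial_y^\alpha Y$, and $\cA=D^2R(G)$. The Gagliardo--Nirenberg inequalities give
\[
\|\partial^\alpha\dv\sigma(G)-\dv(\cA\nabla Z)\|_{L^1L^2}\lesssim KN,\qquad\|\cA_t\|_{L^1L^\infty}\lesssim K.
\]
Also $\|\cA\|_{L^\infty L^\infty}\lesssim N$. Apply $\partial^\alpha$ to \eqref{eq} and multiply by $Z_t$. Then $\frac12\|\partial Z\|_{L^2}^2$ changes by $O(\eta N^2)$ plus the pressure term
\[
\iint\partial^\alpha p\,B(x,Z_t)+\sum_{0<\beta\le\alpha}\binom\alpha\beta\iint\partial^{\alpha-\beta}p\,B(\partial^\beta Y,Z_t).
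\]
Differentiating \eqref{constr}, we find
\[
B(x,Z_t)=-\sum_{0<\beta\le\alpha}\binom\alpha\beta B(\partial^\beta Y,\partial^{\alpha-\beta}Y_t).
\]
So, for $0<\beta\le\alpha$, we must estimate
\[
I_\beta=\iint\partial^\alpha p\,B(\partial^\beta Y,\partial^{\alpha-\beta}Y_t),\qquad
J_\beta=\iint\partial^{\alpha-\beta}p\,B(\partial^\beta Y,Z_t).
\]

Consider first the contribution of $p_2$. In $I_\beta$ the null form is $O(N^2)$ in $L^\infty L^2$, and $\partial^\alpha p_2$ is $O(\eta N)$ in $L^1L^2$. In $J_\beta$ we integrate by parts and use
\[
\|(\cof\partial^\beta G)\nabla\partial^{\alpha-\beta}p_2\|_{L^2}\lesssim\|\nabla G\|_{H^{k-1}}\|\nabla p_2\|_{H^{k-1}}.
\]
Both contributions are $O(\eta N^3)$.

Now consider $p_1$. By \eqref{SN}, the fields
\[
\partial^\beta Y\in S^{0,k+1/2-|\beta|},\qquad\partial^{\alpha-\beta}Y_t\in S^{0,|\beta|-1/2},\qquad Z_t\in S^{0,-1/2}
\]
have norms $O(N)$. Lemma \ref{bil} applies because $k\ge3$. It gives
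\[
\|B(\partial^\beta Y,\partial^{\alpha-\beta}Y_t)\|_{L^2H^{-1/2}}\lesssim N^2,
\]
and, for $\beta\ne\alpha$,
\[
\|B(\partial^\beta Y,Z_t)\|_{L^2H^{-|\beta|-1/2}}\lesssim N^2.
\]
By \eqref{P1}, the corresponding pressure factors are $O(N^2)$ in the dual spaces. These terms are therefore $O(N^4)$.

The remaining term $J_\alpha$ is outside the range of Lemma \ref{bil}. For it we use the symmetry of $B$:
\begin{equation}\label{parts}
\iint p_1B(Z,Z_t)=\frac12\Big[\int p_1B(Z,Z)\Big]_0^t-\frac12\iint\partial_tp_1\,B(Z,Z).
\end{equation}
The boundary terms are $O(N^4)$ because $p_1$ is bounded. Lemma \ref{bil} with $s_1=s_2=\frac12$ shows that $B(Z,Z)$ is $O(N^2)$ in $L^2\HH^{-1/4,-5/2}$. By \eqref{P1}, the last integral is also $O(N^4)$.

Summing over $\alpha$, we obtain $E^2\le\|U_0\|_{H^k}^2+C\eta N^2$. Since $N\lesssim E$ and $\eta$ is small, the theorem follows.
\end{proof}

\section{Estimate for Differences}
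\label{difference}

The field $Y^\theta$ solves \eqref{eq} for the rotated material $R^\theta(G)=R(Q_\theta GQ_\theta^\top)$. We therefore allow the two solutions to have different materials. The constants above are uniform in $\theta$.

\begin{lem}\label{lip}
Let $Y$ and $\wt Y$ be solutions for $R$ and $R^\theta$. Suppose that both satisfy the hypothesis of Theorem \ref{apriori}, with $\delta_0$ sufficiently small. Then
\[
N_0[Y-\wt Y]\lesssim\|U_0-\wt U_0\|_{L^2}+|\theta|\,\|\wt U_0\|_{H^k}.
\]
\end{lem}

\begin{proof}
Set $Z=Y-\wt Y$ and $\pi=p-\wt p$, and let $\pi_i=p_i-\wt p_i$. Put
\[
d=\delta_0N_0[Z]+|\theta|\,\|\wt U_0\|_{H^k}.
\]
We have
\begin{equation}\label{Zeq}
\Box Z=\dv(\cA\nabla Z)+g-(\cof F)\nabla\pi-(\cof\nabla Z)\nabla\wt p,
\end{equation}
where $\cA=\int_0^1D^2R(\wt G+s\nabla Z)\,ds$ and $g=\dv[(\sigma-\wt\sigma)(\wt G)]$. The tensor $\cA$ is symmetric, and
\[
\|\cA\|_{(L^1\cap L^\infty)L^\infty}+\|\cA_t\|_{L^1L^\infty}\lesssim\delta_0,\qquad\|g\|_{L^1L^2}\lesssim d.
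\]
The constraints give
\begin{equation}\label{Zcon}
\dv Z=-\tfrac12B(Z,Y+\wt Y),\qquad\dv Z_t+B(Y,Z_t)=-B(Z,\wt Y_t).
\end{equation}

\emph{The pressure.} By \eqref{p1}, $L\pi_1$ is the sum of $-\dv((A-\wt A)\nabla\wt p_1)$ and terms of the form $\pm B(\partial Z,\partial Y+\partial\wt Y)$. Use \eqref{prod} for the first term. Use Lemma \ref{bil} with $s_1=-\frac12$ and $s_2=k-\frac12$ for the others. This shows that $L\pi_1$ is $O(d)$ in $L^2\HH^{-7/4,-3/2}$. By \eqref{p2}, $L\pi_2$ is the divergence of
\[
F^{-1}(\dv(\cA\nabla Z)+g)+(F^{-1}-\wt F^{-1})\dv\wt\sigma(\wt G)-(A-\wt A)\nabla\wt p_2.
\]
This is $O(d)$ in $L^1H^{-1}$, by \eqref{prod} and \eqref{P2}. Hence \eqref{ell} gives
\begin{equation}\label{pi}
\|\pi_1\|_{L^2\HH^{1/4,1/2}}+\|\pi_2\|_{L^1\HH^{1,0}}\lesssim d.
\end{equation}

\emph{The space-time norms.} By \eqref{Zcon} and Lemma \ref{bil}, $\partial\QQ Z$ is $O(d)$ in $L^2H^{-1/2}$. Apply $\PP$ to \eqref{Zeq}. All terms not involving $\pi_1$ or $\wt p_1$ are $O(d)$ in $L^1H^{-1}$. Pairing the remaining terms with a divergence-free $\varphi$ of norm one in $\VV_\pm^{0,1/2}$ gives
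\[
\iint\pi_1B(Y,\varphi)+\iint\wt p_1B(Z,\varphi).
\]
By Lemma \ref{bil}, the first null form is $O(\delta_0)$ in $L^2\HH^{-1,-1/2}$. The second is $O(N_0[Z])$ in $L^2\HH^{-1,-5/2}$. So both integrals are $O(d)$, and Lemma \ref{half} yields
\begin{equation}\label{N0}
N_0[Z]\lesssim\|\partial Z\|_{L^\infty L^2}+d.
\end{equation}

\emph{The energy.} Multiply \eqref{Zeq} by $Z_t$. By \eqref{Zcon}, the pressure terms are
\[
-\iint\pi B(Z,\wt Y_t)+\iint\wt p\,B(Z,Z_t).
\]
The form $B(Z,\wt Y_t)$ is $O(\delta_0N_0[Z])$ in $L^2\HH^{-1,-1/2}$, by Lemma \ref{bil}. It obeys the same bound in $L^\infty\HH^{-1,0}$, by \eqref{B}. So \eqref{pi} controls the first integral. In the second, treat $\wt p_1$ by \eqref{parts}. For $\wt p_2$, integrate by parts in $y$ and use $\nabla\wt p_2\in L^1L^\infty$. We obtain
\[
\|\partial Z\|_{L^\infty L^2}^2\lesssim\|\partial Z(0)\|_{L^2}^2+d\,N_0[Z].
\]
Together with \eqref{N0}, this proves the lemma.
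\end{proof}

\section{Long-Time Existence}
\label{existence}

\begin{proof}[Proof of Theorems \ref{main} and \ref{angular}]
Assume first that $U_0\in H^\infty$. Consider an interval $[0,T]$ on which the solution exists and $K\le\delta_0/2$. Theorem \ref{apriori} gives \eqref{bound} and $N\lesssim\eps$. By Lemma \ref{strich} and H\"older's inequality,
\[
K\lesssim\eps^mT^{1-m/4}.
\]
Hence $K\le\delta_0/4$ for the times stated in Theorem \ref{main}, provided $c$ and $\eps_0$ are small. The local theory and a continuity argument give existence up to those times.

Suppose that \eqref{ang} also holds. Let $u=u[Y]$. Lemma \ref{lip} with $\wt Y=Y^\theta$ gives
\[
\|u^\theta-u\|_{\UU_+^{0,-1/2}}\lesssim\eps|\theta|^a.
\]
Set $\Pi_1=\Pi_{\le1}$ and $\Pi_\ell=\Pi_{\le\ell}-\Pi_{\le\ell/2}$ for $\ell\ge2$. For $\ell\ge2$ the kernel of $\Pi_\ell$ has mean zero. So, for $0\le\gamma\le1$,
\[
\|\Pi_\ell u_\lambda\|_{U^2_+}\lesssim\eps\la\lambda\ra^{1/2}\min(\ell^{-a},\la\lambda\ra^{-k})
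\le\eps\la\lambda\ra^{1/2-k\gamma}\ell^{-a(1-\gamma)}.
\]
Choose $\gamma>\frac9{4k}$ and $b'$ such that $b<b'<a(1-\gamma)$. Apply \eqref{angstr} to each $\Pi_\ell u_\lambda$, and use \eqref{QZ}. With $\frac1q=\frac14+\frac b2$, we get
\[
\|U\|_{L^qW^{1,\infty}}\lesssim\eps+\eps\,\omega_q(T)\sum_{\lambda,\ell}\lambda^{1/2}\la\lambda\ra^{7/4-k\gamma}\ell^{b'-a(1-\gamma)}\lesssim\eps\,\omega_q(T).
\]
For $m\le q$ this gives $K\lesssim\eps^m\omega_q(T)^mT^{1-m/q}$. The same continuity argument yields the times in Theorem \ref{angular}. In the last case of that theorem we take $b=\frac16$, so that $q=3$.

When the solution is global, the bound on $N$ is uniform in $T$. Then $e^{-it|D|}u$ has bounded $2$-variation in $L^2$ on $[0,\infty)$, so it converges as $t\to\infty$. The function $\partial\QQ Y$ belongs to $L^2([0,\infty);L^2)$ and is Lipschitz in time with values in $L^2$, so it tends to zero. This is scattering in $L^2$.

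For general data, mollify $\PP Y(0)$ and $\PP Y_t(0)$ with a radial kernel and apply Lemma \ref{data}. The new data converge to $U_0$ in $H^k$, and they satisfy the hypotheses with $\eps$ replaced by $C\eps$. By Lemma \ref{lip}, the solutions converge in $L^2$, uniformly on the whole time interval. The bound \eqref{bound} and scattering in $L^2$ pass to the limit. By uniqueness, the limit continues the local $H^k$ solution. Interpolation gives scattering in $H^s$ for $s<k$.
\end{proof}

\section{Optimality}
\label{optimal}

We now prove Theorem \ref{sharp}. Here $m\le3$.

\subsection*{The profile}
Let $R_*$ be the homogeneous part of $R$ of degree $m+2$. The function $R$ is unchanged when $F$ is multiplied on the left by a rotation or a positive scalar. Differentiating this invariance shows that $R_*$ depends only on the symmetric trace-free part of $G$. Every symmetric trace-free matrix is a multiple of the symmetric part of $e^\perp\otimes e$ for some unit vector $e$. After rotating the axes, we may thus assume that
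\begin{equation}\label{shear}
\sigma_{21}(\psi\,e_2\otimes e_1)=c_*\psi^{m+1}+O(\psi^{m+2}),\qquad c_*\ne0.
\end{equation}

Fix $0\ne\phi_0\in C_0^\infty(\rr)$, and fix $\chi_0\in C_0^\infty(\rr)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-1,1]$. Let $\phi(\tau,s,z)$ solve
\begin{equation}\label{burgers}
2\phi_\tau+c_*\phi_s^{m+1}=0,\qquad\phi(0,s,z)=\phi_0(s)\chi_0(z).
\end{equation}
Then $\phi_s$ solves a scalar conservation law. Put $\varrho=\frac12c_*(m+1)(\phi_0')^m$ and $\tau_*=-1/\min\varrho'$. The method of characteristics shows that $\phi$ is smooth and compactly supported in $(s,z)$ for $\tau<\tau_*$. For $|z|\le1$,
\[
\int\phi_{ss}^2\,ds=\int\frac{\phi_0''(s)^2}{1+\tau\varrho'(s)}\,ds.
\]
At a minimum of $\varrho'$ we have $\phi_0''\ne0$, and $1+\tau_*\varrho'$ vanishes there at least quadratically. Hence $\|\phi_{ss}(\tau)\|_{L^2}\to\infty$ as $\tau\to\tau_*$.

For small $\delta,\kappa>0$, set
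\[
h=\delta\kappa^{m/2},\qquad\eps_1=\kappa h^{-1/2},\qquad\bar\zeta(t,y)=\kappa\,\phi(\kappa^mt,y_1-t,hy_2).
\]
Use Lemma \ref{data} to choose data with $\PP Y=\PP(\bar\zeta e_2)$ and $\PP Y_t=\PP(\bar\zeta_te_2)$ at $t=0$. The support of $\bar\zeta(0)$ lies in $|y|\lesssim h^{-1}$. So, with $k'=\max(k,4)$,
\begin{equation}\label{datasize}
\begin{gathered}
\|U_0\|_{H^{k'}}\le C_0\eps_1,\qquad\|\partial_2U_0\|_{L^2}\le C_0h\eps_1,\\
\|U_0^\theta-U_0\|_{L^2}\le C_0\eps_1\min(1,|\theta|/h).
\end{gathered}
\end{equation}
Here $C_0$ depends only on $k$, $W$, $\phi_0$, and $\chi_0$. Thus \eqref{small} and \eqref{ang} hold with
\begin{equation}\label{epsdef}
\eps=C_0\eps_1h^{-a}=C_0\delta^{-1/2-a}\kappa^{1-m(1+2a)/4}.
\end{equation}

Choose $\tau_1<\tau_*$ such that $\|\phi_{ss}(\tau_1)\|_{L^2}\ge C_0M+1$. Choose $C_1$, independent of $\delta$ and $\kappa$, such that $\|\partial\bar\zeta\|_{W^{1,\infty}}\le C_1\kappa$ for $t\le\tau_1\kappa^{-m}$. Let $\Lambda=\tau_1(C_1+1)^m+1$. From now on, constants may depend on $\tau_1$ and $\Lambda$. The symbol $o(1)$ denotes a quantity which tends to zero when first $\kappa\to0$ and then $\delta\to0$.

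\subsection*{Bounds for the solution}
Suppose that the solution exists on $[0,t_1]$, with $t_1\le\tau_1\kappa^{-m}$ and $K\le\Lambda$. Divide $[0,t_1]$ into $O(1)$ intervals, on each of which $K\le\delta_0/2$. Since $\eps_1\to0$ as $\kappa\to0$, we may apply Theorem \ref{apriori} with $k=4$ on each interval in turn. We may also apply Lemma \ref{lip} to $Y$ and its translates in $y_2$. This gives
\begin{equation}\label{anis0}
\|U\|_{L^\infty H^4}\lesssim\eps_1,\qquad\|\partial_2U\|_{L^\infty L^2}\lesssim h\eps_1.
\end{equation}
Let $\zeta_1$ solve $\Box\zeta_1=-[\PP((\cof G)\nabla p_1)]_2$ with zero data. Adding up \eqref{cubic} over the intervals, we get
\begin{equation}\label{z1}
\|\partial\zeta_1\|_{L^\infty H^1}\lesssim\eps_1^3.
\end{equation}

Bernstein's inequality in $y_1$ and the Sobolev inequality in $y_2$ give
\begin{equation}\label{anis}
\|f\|_{W^{1,\infty}}\lesssim\sum_\lambda\la\lambda\ra\lambda^{1/2}\|f_\lambda\|_{L^2}^{1/2}\|\partial_2f\|_{L^2}^{1/2}
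\lesssim\|f\|_{H^{7/2}}^{1/2}\|\partial_2f\|_{L^2}^{1/2}.
\end{equation}
Since $h^{1/2}\eps_1=\kappa$, it follows from \eqref{anis0} that $U$ is $O(\kappa)$ in $W^{1,\infty}$. The same holds for the image of $U$ under any bounded Fourier multiplier.

Let $\zeta=(\PP Y)_2$ and $G^0=\partial_1\zeta\,e_2\otimes e_1$. We claim that
\begin{equation}\label{plane}
\|U-(\zeta_te_2,G^0)\|_{W^{1,\infty}}=o(\kappa).
\end{equation}
Indeed, $\partial\QQ Y$ is quadratic in $U$ by \eqref{constr}, so \eqref{anis} bounds it by $C\eps_1\kappa$. Every other component $f$ of the difference is obtained from $U$ by a multiplier of size $O(|\xi_2|/|\xi|)$. Thus $\|f_\lambda\|_{L^2}\lesssim\eps_1\min(\la\lambda\ra^{-4},h/\lambda)$. Dominated convergence in the sum \eqref{anis} proves \eqref{plane}.

\subsection*{Comparison with the profile}
Take the second component of the Leray projection of \eqref{eq}. We claim that, uniformly on $[0,t_1]$,
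\begin{equation}\label{red}
\|\Box(\zeta-\zeta_1)-c_*\partial_1(\partial_1\zeta)^{m+1}\|_{L^2}=o(\kappa^m\eps_1).
\end{equation}
There are four error terms.
\begin{itemize}
\item The identity $(\PP w)_2=w_2-\partial_2\Delta^{-1}\dv w$ gives
\[
\|(\PP\dv\sigma)_2-\partial_1\sigma_{21}\|_{L^2}\lesssim\|\partial_2\sigma\|_{L^2}\lesssim h\kappa^m\eps_1.
\]
\item The difference $\sigma(G)-\sigma(G^0)$ is the product of $G-G^0$ and a factor which is $O(\kappa^{m-1}\eps_1)$ in $H^1$. By \eqref{plane}, it is $o(\kappa^m\eps_1)$ in $H^1$.
\item The remainder in \eqref{shear} contributes $O(\kappa^{m+1}\eps_1)$.
\item By \eqref{p2}, $\|(\cof G)\nabla p_2\|_{L^2}\lesssim\kappa\|\dv\sigma\|_{L^2}\lesssim\kappa^{m+1}\eps_1$.
\end{itemize}
This proves \eqref{red}. On the other hand, \eqref{burgers} gives
\[
\Box\bar\zeta-c_*\partial_1(\partial_1\bar\zeta)^{m+1}=\kappa^{2m+1}\phi_{\tau\tau}-\kappa h^2\phi_{zz}.
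\]
The right side is $O((\kappa^m+\delta^2)\kappa^m\eps_1)$ in $L^2$.

Set $e=\zeta-\zeta_1-\bar\zeta$ and $\beta=c_*\sum_{j=0}^m(\partial_1\zeta)^j(\partial_1\bar\zeta)^{m-j}$. Then $|\beta|+|\partial\beta|\lesssim\kappa^m$. Subtracting the two equations and using \eqref{z1}, we obtain
\[
\|\Box e-\partial_1(\beta\partial_1e)\|_{L^2}=o(\kappa^m\eps_1).
\]
At $t=0$, we have $\partial e=-\partial[\QQ(\bar\zeta e_2)]_2$. Since $\dv(\bar\zeta e_2)=\partial_2\bar\zeta$ and $\bar\zeta_t=-\partial_1\bar\zeta+O_{L^2}(\kappa^m\eps_1)$, this is $o(\eps_1)$ in $L^2$. The energy inequality for $\Box-\partial_1\beta\partial_1$, over a time $t_1\lesssim\kappa^{-m}$, now gives $\|\partial e\|_{L^2}=o(\eps_1)$. By \eqref{z1}, \eqref{anis0}, interpolation, and \eqref{anis},
\begin{equation}\label{close}
\|\partial(\zeta-\bar\zeta)\|_{H^{7/2}}=o(\eps_1),\qquad\|\partial(\zeta-\bar\zeta)\|_{W^{1,\infty}}=o(\kappa).
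\end{equation}

Fix $\delta$ small, and let $\kappa$ be small. Then \eqref{plane} and \eqref{close} give $\|U\|_{W^{1,\infty}}\le(C_1+1)\kappa$, so that $K\le\Lambda-1$. By continuity and \eqref{anis0}, the solution reaches $t_1=\tau_1\kappa^{-m}$. At that time,
\[
\|U(t_1)\|_{H^1}\ge\|\partial_1^2\zeta(t_1)\|_{L^2}\ge\big(\|\phi_{ss}(\tau_1)\|_{L^2}-1\big)\eps_1\ge M\|U_0\|_{H^k}.
\]
Since $\delta$ is fixed and $m(1+2a)<4$, the number $\eps$ in \eqref{epsdef} takes all small positive values as $\kappa$ varies, and
\[
t_1=C\eps^{-4m/(4-m(1+2a))}.
\]
This proves Theorem \ref{sharp}.\qed

\end{document}
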